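\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\pol}[1]{\langle #1\rangle}

\begin{document}

\title[]{The Deformed Askey-Wilson Polynomials, a Trilinear Casoratian and the $E^{(1)}_7$ $q$-Painlev\'e System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witte deformed the Askey-Wilson weight by two further parameters $\alpha t$ and $\alpha t^{-1}$, found the
nonlinear equations which govern the resulting orthogonal polynomials under $t\mapsto qt$, and gave evidence
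that they describe classical solutions of the $E^{(1)}_7$ $q$-Painlev\'e system. We give a short proof of these
equations which can be checked by hand. It rests on one Casorati determinant, which depends on three variables
and has degree one in each. No compatibility condition is solved and no square root is extracted. The same
determinant gives an explicit change of variables to the standard form of the $E^{(1)}_7$ system.
\end{abstract}

\maketitle

\tableofcontents

\section{Background and Motivation}\label{Start}

Our purpose is to give a simple proof of the main result of Witte's study \cite{Wi} of semi-classical orthogonal
polynomials on non-uniform lattices. That result, Propositions 7.9--7.12 of the arXiv version, describes how three
variables $\lambda,\rho,f$ attached to a deformed Askey-Wilson weight evolve, forwards and backwards, in the
deformation variable $t$. The original derivation parameterises a Lax pair and takes residues of its compatibility
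condition. It then passes through several long rational identities, two lemmas of which are recorded without proof,
and ends by showing that a discriminant is a perfect square, the sign of the root being fixed by the case $n=0$.
The system is placed at $E^{(1)}_7$ in Sakai's scheme \cite{Sa} on the evidence of its $\tau$-functions, and the
transformation to the standard equations \cite{GR,KNY} is listed as an unfinished task.

Several other routes lead to systems of this type. Rains \cite{Ra} treated semi-classical biorthogonal functions
at the elliptic level. Ormerod and Rains \cite{OR} studied $q$-difference systems with the symmetry
$z\mapsto z^{-1}$ by factorising their coefficient matrices and commuting the factors. The closest result is that of
Dzhamay and Knizel \cite{DK}, who obtained the standard $E^{(1)}_7$ equations for the $q$-Racah ensemble. They use a
discrete Riemann-Hilbert problem and identify a moduli space of connections with a rational surface.
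The closest method is the Pad\'e method of Yamada \cite{Ya1,Ya2}, applied to $E^{(1)}_7$ by Nagao \cite{Na1,Na2},
in which Casorati determinants furnish two linear contiguity relations whose compatibility is the nonlinear system.
To our knowledge none of these works derives the formulae of \cite{Wi}.

The proof below needs neither the compatibility of a Lax pair nor any geometry. Put
\begin{equation}\label{LR}
  \Lambda(z)=1-2\lambda z+z^2,\qquad R(z)=1-2s\rho z+s^2z^2 ,
\end{equation}
let $w(z)=1+\dots+s^2z^4$ be the quartic of the undeformed weight, and let a hat or a check denote evaluation
at $q^{1/2}t$ or $q^{-1/2}t$. The argument has four steps.

(A) With $2x=z+z^{-1}$, any function of $z$ can be written as $g^{(0)}(x)+zg^{(1)}(x)$, and we may then replace the
explicit $z$ by an independent variable. In these terms $\lambda$ is the zero of a $2\times2$ determinant and $f$ gives
the null vector. Exchanging the two deformation parameters turns $f$ into a second variable $h$, and $f\mapsto h$ is a
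M\"obius map depending on $\lambda$ (Proposition \ref{half1}).

(B) The same replacement, made in the Casoratian of the systems at $q^{\pm1/2}t$, produces a polynomial $N(x;\xi,\eta)$ of
degree one in each variable. Evaluating it shows that
\begin{equation}
  \hat\Lambda(\hat f)\hat R(\hat f)=w(\hat f),\qquad \check\Lambda(\check h)\hat R(\check h)=w(\check h) ,
\end{equation}
and that $\hat f\mapsto\check h$ is a M\"obius map depending on $\hat\rho$ (Proposition \ref{half2}). This determines the evolution.

(C) The two M\"obius maps have the same form, so one application of Liouville's theorem serves for both.
It gives all of Witte's formulae (Proposition \ref{main}).

(D) Multiplying the two M\"obius relations gives the standard $E^{(1)}_7$ equations for $(1/f,h)$ (Proposition \ref{E7}).

The variables $\lambda,\rho,f$, the relation $\Lambda(f)R(f)=w(f)$ and the formulae in (C) are due to Witte.
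Proving that a bilinear expression is a polynomial and then bounding its degree is Laguerre's method, which
Magnus \cite{Ma1,Ma2} carried over to these lattices. Working with Casoratians across a deformation step is taken from the
Pad\'e method. The splitting in (A) is akin to the factorisation of symmetric systems in \cite{OR}, and a change of
variables of the shape used in (D) occurs in \cite[Section 4.3]{Na2}. What we add is the polynomial $N$ and the proof built on it.

Sections \ref{Lattice} and \ref{OPS} fix the notation and the hypotheses. Step (A) occupies Section \ref{Spectral},
step (B) Section \ref{Deform}, and steps (C) and (D) Section \ref{Evol}. No result of \cite{Wi} is assumed.
The theory for general lattices developed there is not needed, and we do not revisit it.

\section{Calculus of the $q$-Quadratic Lattice}\label{Lattice}

Fix $q^{1/2}\neq0$ with $q\neq1$, and write
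\begin{equation}
  x=\tfrac12(z+z^{-1}),\qquad y_\pm=\tfrac12(q^{\pm1/2}z+q^{\mp1/2}z^{-1}),\qquad
  \phi_\theta(x)=1-2\theta x+\theta^2=(z-\theta)(z^{-1}-\theta).
\end{equation}
Let $\F=\C((x^{-1}))$ and $\K=\F[z]/(z^2-2xz+1)$. A bar denotes the automorphism $z\mapsto z^{-1}$ of $\K$, which fixes
$\F$ and exchanges $y_+$ and $y_-$. Each $g\in\K$ has a unique decomposition
\begin{equation}\label{split}
  g=g^{(0)}+zg^{(1)},\qquad g^{(0)}=\frac{z\bar g-z^{-1}g}{z-z^{-1}}\in\F,\qquad g^{(1)}=\frac{g-\bar g}{z-z^{-1}}\in\F ,
\end{equation}
and $g$ is a Laurent polynomial in $z$ exactly when both components are polynomials in $x$. We write $g\equiv g'$
when $g-g'$ is a Laurent polynomial. For $S\in\F$ the series $S_\pm=S(y_\pm)$ lie in $\K$, because the components of
$y_\pm^{-k}=y_\mp^k/(y_+y_-)^k$ are ${\rm O}(x^{-k})$.

\begin{definition}
For $g\in\K$ and an independent variable $\xi$ put $g\pol\xi=g^{(0)}+\xi g^{(1)}$. Thus $g\pol z=g$ and $g\pol{z^{-1}}=\bar g$.
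\end{definition}

We allow the value $\xi=\infty$ by homogenising: a polynomial of formal degree $j$ vanishes at $\infty$ when its
coefficient of degree $j$ is zero. Both of our M\"obius maps will be given by the vanishing of
\begin{equation}
  D=D_{a,b}(\lambda;f,h)=(b-a)(1+fh)+(1+ab)(f-h)-2\lambda(bf-ah) .
\end{equation}
With $2\lambda=l+l^{-1}$ and $\Lambda$ as in (\ref{LR}), multiplying out gives four other ways of writing $D$,
\begin{align}
  l(1-l^2)D&=(l-h)(1-fl)(l-a)(1-bl)-(l-f)(1-hl)(l-b)(1-al), \label{D:a}\\
  (1-ab)D&=(f-a)(1-ah)\Lambda(b)-(h-b)(1-bf)\Lambda(a), \label{D:b}\\
  fD&=(bf-ah)\Lambda(f)+(f-h)(f-a)(1-bf), \label{D:c}\\
  hD&=(bf-ah)\Lambda(h)+(f-h)(h-b)(1-ah). \label{D:d}
\end{align}
We shall also use
\begin{equation}\label{cross}
  \xi\Lambda(\eta)-\eta\Lambda(\xi)=(\xi-\eta)(1-\xi\eta),\qquad
  \xi R(\eta)-\eta R(\xi)=(\xi-\eta)(1-s^2\xi\eta).
\end{equation}

\section{The Deformed Askey-Wilson Orthogonal Polynomial System}\label{OPS}

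Take non-zero parameters $a_1,\dots,a_4$, $a_5=\alpha t$, $a_6=\alpha t^{-1}$, put $b_j=q^{-1/2}a_j$, and let
\begin{equation}
  w(z)=\prod_{j=1}^4(1-b_jz)=1-e_1z+e_2z^2-e_3z^3+s^2z^4,\qquad A=z^{-3}w(z)(1-b_5z)(1-b_6z).
\end{equation}
For any quantity $X(t)$ we write $\hat X=X(q^{1/2}t)$ and $\check X=X(q^{-1/2}t)$. We fix $n\geq0$ and assume, as in \cite{Wi},
that for the values of $t$ considered
\begin{equation}\label{generic}
  t^2\neq1,\qquad \alpha^2\neq q,\qquad q^{2n}s^2\alpha^2\neq1 .
\end{equation}

\begin{definition}[\cite{Wi}]\label{weight}
A {\it deformed Askey-Wilson weight} $\omega(x;t)$ is a solution of the Pearson equations
\begin{equation}\label{Pearson}
  A\,\omega(y_-)=\bar A\,\omega(y_+),\qquad \phi_{b_6}\hat\omega=\phi_{b_5}\check\omega ,
\end{equation}
with $\phi_{b_5}\phi_{b_6}\neq0$ on its support. Up to a constant factor, the integral of a polynomial $p$ is
$\sum_{\zeta\in\Gamma}(\zeta-\zeta^{-1})\,\omega(x_\zeta)p(x_\zeta)$, where $x_\zeta=\frac12(\zeta+\zeta^{-1})$ and
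$\Gamma=\zeta_0q^{\Z}$. The sums $\sum\omega(x_\zeta)\zeta^k$ are assumed to converge absolutely. A weight with
terminating support is extended by zero, and the terminating conditions say that (\ref{Pearson}) then holds on the whole lattice.
\end{definition}

Let $S\in\F$ be the Stieltjes function, whose coefficient of $x^{-k-1}$ is the integral of $x^k$.

\begin{lemma}[cf.\ \cite{Ma1,Wi}]\label{transfer}
Suppose that a linear relation among the values of weights at $y_\pm$, with Laurent polynomial coefficients, holds
whenever $z$ or $z^{-1}$ lies in $q^{1/2}\Gamma$. Then their Stieltjes functions satisfy the same relation as a congruence.
Moreover
\begin{equation}\label{Stieltjes}
  AS_-\equiv\bar AS_+,\qquad \phi_{b_6}\hat S\equiv\phi_{b_5}\check S .
\end{equation}
\end{lemma}
\begin{proof}
Partial fractions, followed by a shift of the summation variable, give
\begin{equation*}
  S=2\sum_{\zeta\in\Gamma}\omega(x_\zeta)\left[\frac{\zeta}{z-\zeta}-\frac{\zeta^{-1}}{z-\zeta^{-1}}\right],\qquad
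  S_\pm=2\Bigg(\sum_{\eta\in q^{1/2}\Gamma}-\sum_{\eta^{-1}\in q^{1/2}\Gamma}\Bigg)\omega(y_\pm(\eta))\frac{\eta}{z-\eta}.
\end{equation*}
Since $P(z)/(z-\eta)\equiv P(\eta)/(z-\eta)$ for any Laurent polynomial $P$, the first assertion follows, and with it the first
congruence. The second holds because $\phi_\theta S$ differs by a constant from the Stieltjes function of $\phi_\theta\omega$.
\end{proof}

\begin{remark}
If $\alpha^2\neq1$ we use nothing about the weight beyond (\ref{Stieltjes}). The results then hold for any
family of moment functionals obeying these two congruences, whether given by sums, by contour integrals or abstractly.
\end{remark}

As in \cite{Wi} we assume that the orthonormal polynomials $p_n=\gamma_nx^n+\cdots$ exist. The function of the second kind $Q_n$
is $p_nS$ with its polynomial part removed, so by orthogonality
\begin{equation}\label{second}
  Q_n\equiv p_nS,\qquad Q_n=\gamma_n^{-1}x^{-n-1}+{\rm O}(x^{-n-2}).
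\end{equation}
Put $\mathsf a_n=\gamma_{n-1}/\gamma_n$, with the conventions $p_{-1}=0$ and $Q_{-1}=1/\gamma_{-1}$ for an arbitrary $\gamma_{-1}\neq0$. Then
\begin{equation}\label{Cas}
  \mathsf a_n(p_nQ_{n-1}-p_{n-1}Q_n)=1 ,
\end{equation}
since the left-hand side is a polynomial of the form $1+{\rm O}(x^{-1})$.

\section{Spectral Structure}\label{Spectral}

In this section $t$ is fixed. Let $(\theta,\theta')$ be either ordering of $b_5,b_6$, and put
\begin{equation}
  E=z^{-2}w(z)(1-\theta'z),\qquad u_n=(z-\theta)p_n(y_-),\qquad v_n=E\,Q_n(y_-) ,
\end{equation}
so that $A=(z^{-1}-\theta)E$.

\begin{lemma}\label{uv}
Let $\sigma=(ES_-)^{(1)}\in\F$. Then $r_n:=v_n-\sigma u_n$ is a Laurent polynomial. Furthermore
\begin{equation}\label{lead}
\begin{split}
  u_n\pol\xi&=\gamma_nq^{-n/2}x^n\left[\xi-q^n\theta+{\rm O}(x^{-1})\right],\\
  v_n\pol\xi&=4\gamma_n^{-1}q^{-(n+1)/2}x^{1-n}\left[1-q^{n+1}s^2\theta'\xi+{\rm O}(x^{-1})\right].
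\end{split}
\end{equation}
\end{lemma}
\begin{proof}
We have $ES_-=(z-\theta)\sigma+\tau$ with $\tau\in\F$. Multiplying by $z^{-1}-\theta$ and subtracting the conjugate gives
$AS_--\bar AS_+=(z^{-1}-z)\tau$. So $\tau$ is a polynomial by (\ref{Stieltjes}), and $v_n\equiv\sigma u_n$ by (\ref{second}).

As $z\sim2x\to\infty$ we have $y_\pm\sim q^{\pm1/2}x$, $E\sim-s^2\theta'z^3$ and $\bar E\sim z^2$. For $g=u_n$ or $v_n$ the order of $g$
therefore exceeds that of $\bar g$ by one, and (\ref{split}) gives $g^{(0)}\sim\bar g$, $g^{(1)}\sim g/z$. This is (\ref{lead}).
\end{proof}

Witte's variables are defined through two entries of the spectral matrix, his $\Delta y\,\Theta_n$ and $\mathfrak W_+$. We display them together
with (\ref{Cas}):
\begin{align}
  \mathfrak T:=A\,p_n(y_+)Q_n(y_-)-\bar A\,p_n(y_-)Q_n(y_+)&=\bar u_nv_n-u_n\bar v_n, \label{T}\\
  \mathfrak W:=\mathsf a_n\left[A\,p_n(y_+)Q_{n-1}(y_-)-\bar A\,p_{n-1}(y_-)Q_n(y_+)\right]&=\mathsf a_n(\bar u_nv_{n-1}-u_{n-1}\bar v_n), \label{W}\\
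  (z-\theta)E&=\mathsf a_n(u_nv_{n-1}-u_{n-1}v_n). \label{Cas2}
\end{align}
Since $\bar\sigma=\sigma$, each $v$ may be replaced by $r$, so all three are Laurent polynomials. By (\ref{lead})
\begin{equation}\label{lambda}
  \frac{\mathfrak T}{z-z^{-1}}=\det\begin{pmatrix}u_n^{(0)}&u_n^{(1)}\\ r_n^{(0)}&r_n^{(1)}\end{pmatrix}
  =4q^{-n-1/2}(q^{2n}s^2\alpha^2-1)(x-\lambda)
\end{equation}
for some number $\lambda=\frac12(l+l^{-1})$. This zero is simple, so the matrix has rank exactly one at $x=\lambda$.

\begin{definition}
At $x=\lambda$ the linear functions $u_n\pol\xi$ and $r_n\pol\xi$ have a unique common zero $\xi\in\C\cup\{\infty\}$.
We call it $f$ when $\theta=b_5$, and $h$ when $\theta=b_6$. It is unchanged if a polynomial is added to $\sigma$.
\end{definition}

If $\xi$ is this zero and $z=l^{\pm1}$, then $(z-\xi)(\bar u_n,\bar r_n)=(z^{-1}-\xi)(u_n,r_n)$. Comparing (\ref{W}) with (\ref{Cas2}) we get
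\begin{equation}\label{fdef}
  (z-\xi)\,\mathfrak W(z)=z^{-2}w(z)(1-\theta z^{-1})(1-\theta'z)(1-\xi z),\qquad z=l^{\pm1}.
\end{equation}
For $\theta=b_5$ these are the two equations by which $f$ is introduced in \cite{Wi}, where $\mathfrak W(l^{\pm1})$ is written $\mathfrak z_\pm$.
That definition presupposes that they determine $\xi$, in which case Witte's $f$ is ours. We adopt this assumption together
with his other conditions on the variables,
\begin{equation}\label{regular}
  \lambda\neq\pm1,\qquad f\neq0,\infty,\qquad \Lambda(f)\,w(f)\neq0 .
\end{equation}
Nothing is assumed about $h$.

\begin{proposition}\label{half1}
The variables satisfy $D_{b_5,b_6}(\lambda;f,h)=0$.
\end{proposition}
\begin{proof}
If $w(l)=w(l^{-1})=0$, then $\mathfrak W(l^{\pm1})=0$ and every $\xi$ solves (\ref{fdef}). So we may choose $l$ with $w(l)\neq0$.
Eliminating $\mathfrak W(l)$ between the instances $\xi=f$ and $\xi=h$ of (\ref{fdef}) shows that the right-hand side of (\ref{D:a}) vanishes.
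\end{proof}

\section{Deformation Structure}\label{Deform}

We now compare the systems at $q^{\pm1/2}t$. Put
\begin{equation}
  c=\alpha t,\qquad d=\alpha t^{-1},\qquad \beta=q^nc,\qquad \delta=q^nd,\qquad \gamma=\hat\gamma_n/\check\gamma_n .
\end{equation}
We use {\it opposite} orderings $(\theta,\theta')$ for the two systems, namely $(\hat b_5,\hat b_6)=(c,d/q)$ and $(\check b_6,\check b_5)=(d,c/q)$.
The corresponding common zeros are $\hat f$ and $\check h$, and
\begin{equation}\label{EE}
  (z-c)\check E=z^{-1}w(z)\,\phi_{b_5}(y_-),\qquad (z-d)\hat E=z^{-1}w(z)\,\phi_{b_6}(y_-).
\end{equation}
The point of this choice is that one series $\sigma$ serves for both systems.

\begin{lemma}\label{common}
The difference $\hat\sigma-\check\sigma$ is a polynomial.
\end{lemma}
\begin{proof}
Put $P=\hat E\hat S_--\check E\check S_-$. Then $P-\bar P=(z-z^{-1})(\hat\sigma-\check\sigma)$, so we must show that $P\equiv\bar P$.
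By (\ref{EE}) and (\ref{Stieltjes}) we have $(z-d)\hat E\hat S_-\equiv(z-c)\check E\check S_-$, whence
\begin{equation*}
  \phi_cP\equiv(d-c)\hat A\hat S_-,\qquad \phi_dP\equiv(d-c)\check A\check S_- .
\end{equation*}
By (\ref{Stieltjes}) again, $\phi_c(P-\bar P)\equiv\phi_d(P-\bar P)\equiv0$. Since $c\neq d$, the polynomials $\phi_c$ and $\phi_d$ are coprime
when $cd=\alpha^2\neq1$, and the claim follows.

If $\alpha^2=1$, repeat the computation with weights in place of Stieltjes functions. It shows that the counterpart of $P-\bar P$ vanishes wherever
$\phi_c\neq0$. Where $\phi_c=0$ the points $y_\pm$ are the zeros of $\phi_{b_5}\phi_{b_6}$, so all four weights vanish. Now apply Lemma \ref{transfer}.
\end{proof}

Next we recall the variable $\rho$. By (\ref{Stieltjes}) and (\ref{second}) the following expression is a polynomial of order ${\rm O}(1)$, so
\begin{equation}\label{C}
  C:=\phi_{b_5}\hat p_n\check Q_n-\phi_{b_6}\check p_n\hat Q_n=-2q^{-n-1/2}(\beta\gamma-\delta\gamma^{-1}).
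\end{equation}
Let $Y_n$ be the matrix with rows $(p_n,Q_n/\omega)$ and $(p_{n-1},Q_{n-1}/\omega)$. Witte's deformation matrix is a constant multiple of
$\phi_{b_5}\hat Y_n\check Y_n^{-1}$. By (\ref{Pearson}) and (\ref{Cas}) the first row of the latter is
\begin{equation*}
  \check{\mathsf a}_n\left(\phi_{b_5}\hat p_n\check Q_{n-1}-\phi_{b_6}\check p_{n-1}\hat Q_n,\;-C\right)=:(\mathsf r_1x+\mathsf r_0,\;-\mathsf p),
  \qquad \mathsf r_1=-2b_5\gamma .
\end{equation*}
His definition of $\hat\rho$, which presupposes $C\neq0$, is
\begin{equation}\label{rhodef}
  \frac{\mathsf r_1\check{\mathsf a}_n}{\mathsf p}=\frac{\beta\hat R(\delta)}{(\beta-\delta)(1-s^2\beta\delta)} .
\end{equation}
The left-hand side equals $\beta\gamma^2/(\beta\gamma^2-\delta)$. By (\ref{cross}) the denominator on the right is $\beta\hat R(\delta)-\delta\hat R(\beta)$,
and it is non-zero by (\ref{generic}). Therefore
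\begin{equation}\label{gamma}
  \gamma^2\hat R(\beta)=\hat R(\delta)\neq0 .
\end{equation}

We come to the central step.

\begin{proposition}\label{half2}
The point $\hat f$ is a zero of the quadratic $(\hat\Lambda\hat R-w)/z$, the point $\check h$ is a zero of the quadratic
$(\check\Lambda\hat R-w)/z$, and
\begin{equation}\label{Drho}
  D_{s\beta,s\delta}(\hat\rho;s\hat f,s\check h)=0 .
\end{equation}
\end{proposition}
\begin{proof}
By Lemma \ref{common} we may form $\hat r_n$ and $\check r_n$ with the same $\sigma$. Then
\begin{equation}\label{N}
  N(x;\xi,\eta):=\hat u_n\pol\xi\,\check v_n\pol\eta-\hat v_n\pol\xi\,\check u_n\pol\eta
  =\hat u_n\pol\xi\,\check r_n\pol\eta-\hat r_n\pol\xi\,\check u_n\pol\eta .
\end{equation}
The second form shows that $N$ is a polynomial. The first, with (\ref{lead}), shows that its degree in $x$ is at most one and that the coefficient of $x$ is
\begin{equation*}
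  N_1(\xi,\eta)=4q^{-n-1/2}\left[\gamma(\xi-\beta)(1-s^2\beta\eta)-\gamma^{-1}(\eta-\delta)(1-s^2\delta\xi)\right].
\end{equation*}

At $\xi=\hat f$ both hatted factors of the second form are divisible by $x-\hat\lambda$, and at $\eta=\check h$ both checked factors are divisible by
$x-\check\lambda$. Hence $N(x;\hat f,\check h)$ is divisible by a quadratic in $x$, and so is zero. In particular $N_1(\hat f,\check h)=0$.
By (\ref{gamma}) and (\ref{D:b}) this is (\ref{Drho}).

Now set $\xi=\eta=z$. For $2x=z+z^{-1}$, (\ref{EE}) and (\ref{C}) give $N(x;z,z)=\hat u_n\check v_n-\hat v_n\check u_n=Cw(z)/z$.
By (\ref{cross}) and (\ref{gamma}),
\begin{equation*}
  N_1(z,z)=4q^{-n-1/2}\left[\gamma\big(z\hat R(\beta)-\beta\hat R(z)\big)-\gamma^{-1}\big(z\hat R(\delta)-\delta\hat R(z)\big)\right]=2C\hat R(z).
\end{equation*}
For any number $\lambda$ we have $x-\lambda=\Lambda(z)/2z$, and therefore
\begin{equation*}
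  N(\lambda;z,z)=N(x;z,z)-(x-\lambda)N_1(z,z)=C\,\frac{w(z)-\Lambda(z)\hat R(z)}{z}.
\end{equation*}
Since $N(\hat\lambda;\hat f,\eta)$ and $N(\check\lambda;\xi,\check h)$ vanish identically, the first two assertions follow.
\end{proof}

Propositions \ref{half1} and \ref{half2} already constitute the evolution. Starting from $(\check\lambda,\check f)$ one finds
$\check h,\hat\rho,\hat f,\hat\lambda$ in turn, each from a linear equation, and the steps can be reversed.

\section{Evolution Equations and the $E^{(1)}_7$ System}\label{Evol}

\subsection{The M\"obius Half-step}
To recover the formulae of \cite{Wi} it remains to eliminate $\check h$. Consider arbitrary data $(w,s,\lambda,a,b)$, where
$w=1-e_1z+e_2z^2-e_3z^3+s^2z^4$ and $ab(1-ab)\Lambda(a)\Lambda(b)\neq0$. Put
\begin{gather*}
  k=\frac{b-a}{1-ab},\qquad m=b-\frac1b-a+\frac1a,\qquad \mu_\theta(z)=\frac{1-\theta z}{z-\theta},\qquad \chi=\mu_b\mu_{1/a},\\
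  \Omega=\frac{w}{z\Lambda},\qquad \Phi=\frac1z+s^2z-\Omega,\qquad L=\frac{a}{bz}+\frac{b}{a}s^2z,\qquad B_\theta=k\,\Omega(\theta).
\end{gather*}
The evolution equations are assembled from the expressions
\begin{align}
  \Psi&=L-\chi\Omega+B_b\mu_b-B_{1/a}\mu_{1/a}, \label{Psi}\\
  \Psi_0&=\tfrac ab(e_1-2\lambda+m)-b^{-1}B_b+aB_{1/a}, \label{Psi0}\\
  \Psi_1&=2(B_b-B_{1/a})-e_2+\big(2\tfrac ab-1\big)+\big(2\tfrac ba-1\big)s^2, \label{Psi1}\\
  \Psi_2&=\tfrac ba(e_3-2\lambda s^2-ms^2)-bB_b+a^{-1}B_{1/a}, \label{Psi2}\\
  \Xi&=\tfrac ba(e_3-2\lambda s^2)z-\tfrac ab(e_1-2\lambda)z^{-1}-(z-z^{-1}+m)L+(z-z^{-1})\chi\Omega \label{Xi}\\
     &\qquad+(b^{-1}-b)B_b\mu_b+(a^{-1}-a)B_{1/a}\mu_{1/a}. \nonumber
\end{align}

\begin{lemma}\label{Mobius}
The equation $D_{a,b}(\lambda;f,h)=0$ defines a M\"obius transformation $h=H(f)$ which fixes the zeros of $\Lambda$, and
\begin{equation}
  \Phi\circ H=\Psi,\qquad \Lambda\Psi=\Psi_0+\Psi_1z+\Psi_2z^2,\qquad (\Lambda\Phi')\circ H=\Lambda\Psi'=\Xi .
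\end{equation}
\end{lemma}
\begin{proof}
By (\ref{D:b}), $H$ is a M\"obius transformation with $H(a)=b$. For the rest we may by continuity take the data to be generic.
For either zero $l$ of $\Lambda$, (\ref{D:a}) reads $\mu_l\circ H=\chi(l)\mu_l$. Hence $H(l)=l$ and $H'(l)=1/\chi(l)$.
Since $\mu_l'/\mu_l=(l^{-1}-l)/\Lambda$, we also get $\Lambda H'=\Lambda\circ H$.

The only poles of $\Phi$ on the Riemann sphere are $l^{\pm1}$. So the same is true of $\Phi\circ H$, and its principal parts are those of $-\chi\Omega$.
The function $\Psi$ has these principal parts too. It is regular at $b$ and $1/a$ because
\begin{equation}\label{chi}
  \chi=1+k(\mu_b-\mu_{1/a}) .
\end{equation}
It is regular at $0$ and $\infty$, with values $\Psi_0$ and $\Psi_2$, because at these points respectively
\begin{equation*}
  \chi\Omega=\tfrac ab(1-mz+\cdots)(z^{-1}+2\lambda-e_1+\cdots),\qquad
  \chi\Omega=\tfrac ba(1+mz^{-1}+\cdots)(s^2z+2\lambda s^2-e_3+\cdots).
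\end{equation*}
Finally $\mu_{1/a}(a)=0$ and $k\mu_b(a)=-1$, so $\Psi(a)=\Phi(b)$. By Liouville's theorem $\Phi\circ H=\Psi$, and the chain rule gives
$(\Lambda\Phi')\circ H=\Lambda\Psi'$.

It follows that $\Lambda\Psi$ is a quadratic with extreme coefficients $\Psi_0$ and $\Psi_2$. For the middle one use (\ref{chi}) to write
\begin{equation*}
  \Lambda\Psi=\Lambda L-\frac wz-k(J_b-J_{1/a}),\qquad J_\theta=(1-\theta z)\,\frac{w/z-\Omega(\theta)\Lambda}{z-\theta}.
\end{equation*}
The last division is exact. Carried out from both ends it gives the quotient
\begin{equation*}
  -\theta^{-1}z^{-1}+\theta^{-1}\big(e_1+\Omega(\theta)-\theta^{-1}\big)+\big(s^2\theta-e_3-\Omega(\theta)\big)z+s^2z^2 .
\end{equation*}
So the coefficient of $z$ in $J_\theta$ is $\theta^{-1}+s^2\theta-e_1-e_3-2\Omega(\theta)$, which gives (\ref{Psi1}).

Lastly, applying $z\,d/dz$ to $(z+z^{-1}-2\lambda)\Psi=\Psi_0z^{-1}+\Psi_1+\Psi_2z$ gives
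$\Lambda\Psi'=\Psi_2z-\Psi_0z^{-1}-(z-z^{-1})\Psi$. This is (\ref{Xi}), because
$(\theta z)^{-1}-\theta z-(z-z^{-1})\mu_\theta=(\theta^{-1}-\theta)\mu_\theta$.
\end{proof}

\subsection{Witte's Equations}
We use the lemma with the two sets of data in Table \ref{data}, and mark the second by a tilde.

\begin{table}[h!]
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|}\hline
 & plain & tilde \\ \hline
 $(w,s,\lambda)$ & $(w(z),\,s,\,\check\lambda)$ & $(w(z/s),\,1/s,\,\hat\rho)$ \\ \hline
 $(a,b)$ & $(\check b_5,\check b_6)=(\alpha t/q,\,\alpha/t)$ & $(s\beta,s\delta)=(q^ns\alpha t,\,q^ns\alpha/t)$ \\ \hline\hline
 $e_j$ & $q^{-j/2}\sigma_j$ & $q^{-j/2}s^{-j}\sigma_j$ \\ \hline
 $k$ & $\alpha t^{-1}(q-t^2)/(q-\alpha^2)$ & $q^{-1/2}s\alpha t^{-1}(t^2-1)/[n+\frac12]$ \\ \hline
 $m$ & $(q+\alpha^2)(q-t^2)/(q\alpha t)$ & $-q^{1/2}\{n+\frac12\}(t^2-1)/(s\alpha t)$ \\ \hline
\end{tabular}
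\vskip0.3cm
\caption{The two sets of data. The last three rows translate to the notation of \cite{Wi}, in which $s_4=s$, the $\sigma_j$ are the elementary
symmetric functions of $a_1,\dots,a_4$, and $[n+\frac12]$, $\{n+\frac12\}$ stand for $q^{-n-1/2}(q^{2n}s^2\alpha^2\mp1)$.}\label{data}
\end{table}

\begin{proposition}[{\cite[Propositions 7.9--7.12]{Wi}}]\label{main}
For a deformed Askey-Wilson weight subject to (\ref{generic}), let $\lambda,f,\rho$ be defined by (\ref{lambda}), (\ref{fdef}), (\ref{rhodef})
and satisfy (\ref{regular}). Put $\varrho=2s\check\rho-\check f^{-1}-s^2\check f$ and $2\hat\rho=\hat g+\hat g^{-1}$.
Each of the following equations holds whenever its denominators are non-zero. The forward evolution of $\rho$ and of $\gamma_n$ is
\begin{gather}
  \frac{2s\hat\rho-L(\check f)}{\varrho}=\chi(\check f)
  +\frac{ka^3\check f^2w(1/a)\,\mu_{1/a}(\check f)}{aw(\check f)-(\check f-a)(1-a\check f)\check f\varrho}
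  -\frac{kb^{-1}\check f^2w(b)\,\mu_b(\check f)}{bw(\check f)-(\check f-b)(1-b\check f)\check f\varrho}, \label{ev:a}\\
  \frac{\hat\gamma_n^2}{\check\gamma_n^2}=\frac{\hat R(q^n\alpha t^{-1})}{\hat R(q^n\alpha t)} . \label{ev:b}
\end{gather}
The backward evolution of $\lambda$ has the two forms
\begin{equation}\label{ev:c}
  2\check\lambda=s\tilde\Psi(s\hat f),\qquad
  2\check\lambda=s\tilde\Psi_2-\sum_{g=\hat g^{\pm1}}\frac{\tilde\chi(g)\,w(g/s)}{(g^2-1)(\hat f-g/s)} ,
\end{equation}
where in the first $s\tilde\Omega(s\hat f)=\hat f+\hat f^{-1}-2\hat\lambda$. The forward and backward evolutions of $f$ are
\begin{equation}\label{ev:d}
  \hat f=\frac{s^2\tilde\Psi_1+4s\check\lambda\hat\rho-\Xi(\check f)}{4s^2\check\lambda-2s^3\tilde\Psi_2},\qquad
  \check f=\frac{\Psi_1+4s\check\lambda\hat\rho-s^2\tilde\Xi(s\hat f)}{4s\hat\rho-2\Psi_2}.
\end{equation}
\end{proposition}
\begin{proof}
Equation (\ref{ev:b}) is (\ref{gamma}). The quadratic $\Pi=(\check\Lambda\hat R-w)/z$ can be written in two ways,
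\begin{equation}\label{Pi}
  \Pi(z)=\check\Lambda(z)\big(\Phi(z)-2s\hat\rho\big)=\hat R(z)\big(s\tilde\Phi(sz)-2\check\lambda\big).
\end{equation}
Propositions \ref{half1} and \ref{half2} say that $\check h=H(\check f)$, that $s\check h=\tilde H(s\hat f)$, that $\check h$ is a zero of $\Pi$,
and that $\Lambda(f)R(f)=w(f)$ at each time. By (\ref{regular}) we have $\check\Lambda(\check f)\hat R(\hat f)\neq0$, and as $H$ and $\tilde H$ fix the zeros of the
respective quadratics, $\check h$ is not a zero of $\check\Lambda\hat R$. Thus (\ref{Pi}) and Lemma \ref{Mobius} give
\begin{equation}\label{two}
  2s\hat\rho=\Phi(\check h)=\Psi(\check f),\qquad 2\check\lambda=s\tilde\Phi(s\check h)=s\tilde\Psi(s\hat f).
\end{equation}
The second of these and its partial fraction expansion are (\ref{ev:c}). The relation $\Lambda(f)R(f)=w(f)$ gives the stated value of
$\tilde\Omega(s\hat f)$, and also $\varrho=-\Omega(\check f)$. By (\ref{cross}) the two denominators on the right of (\ref{ev:a}) are therefore
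$\check f^2\Omega(\check f)\check\Lambda(a)$ and $\check f^2\Omega(\check f)\check\Lambda(b)$. So (\ref{ev:a}) is the first equation of (\ref{two}) divided by $\varrho$.

Next differentiate (\ref{Pi}) at $\check h$. By Lemma \ref{Mobius},
\begin{equation}\label{root}
  \Xi(\check f)=\Pi'(\check h)=s^2\tilde\Xi(s\hat f).
\end{equation}
(If $\check h=\infty$, then $\Pi'$ is a constant and both outer members equal $-\Pi'$.) On the other hand, differentiating the quadratics
$\check\Lambda(\Psi-2s\hat\rho)$ and $\tilde\Lambda(\tilde\Psi-2\check\lambda/s)$ at their zeros $\check f$ and $s\hat f$ gives
\begin{equation*}
  \Xi(\check f)=(2\Psi_2-4s\hat\rho)\check f+\Psi_1+4s\check\lambda\hat\rho,\qquad
  s^2\tilde\Xi(s\hat f)=(2s^3\tilde\Psi_2-4s^2\check\lambda)\hat f+s^2\tilde\Psi_1+4s\check\lambda\hat\rho .
\end{equation*}
Exchanging the two left-hand sides by (\ref{root}), and solving for $\check f$ and $\hat f$, we obtain (\ref{ev:d}).
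\end{proof}

\begin{remark}
Substituting Table \ref{data} into (\ref{Psi})--(\ref{Xi}) returns the formulae printed in \cite{Wi}.
Proposition 7.9 there consists of (\ref{ev:a}) multiplied by $q$ and (\ref{ev:b}) multiplied by $t^2$, and Proposition 7.10 is (\ref{ev:c}) divided by $2$.
Proposition 7.11 is the first equation of (\ref{ev:d}) with numerator and denominator multiplied by $q$, and Proposition 7.12 is the second.
The bi-quadratic which is found there to be a perfect square is the discriminant of $q\Pi$, so (\ref{root}) also accounts for its two square roots.
\end{remark}

\subsection{Standard Form}
Write $X^\pm=X(q^{\pm1}t)$. The $E^{(1)}_7$ $q$-Painlev\'e system of Grammaticos and Ramani \cite{GR}, in the form \cite[Eq.~(8.7)]{KNY}, is
\begin{equation}\label{qP}
\begin{split}
  \frac{(FG-\kappa_1/\kappa_2)(F^+G-\kappa_1/(q\kappa_2))}{(FG-1)(F^+G-1)}&=\frac{\prod_{j=5}^8(G-\nu_j/\kappa_2)}{\prod_{j=1}^4(G-1/\nu_j)},\\
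  \frac{(FG-\kappa_1/\kappa_2)(FG^--q\kappa_1/\kappa_2)}{(FG-1)(FG^--1)}&=\frac{\prod_{j=5}^8(F-\kappa_1/\nu_j)}{\prod_{j=1}^4(F-\nu_j)},
\end{split}
\end{equation}
where the $\nu_j$ are constant, $\kappa_1^+=\kappa_1/q$, $\kappa_2^+=q\kappa_2$ and $\kappa_1^2\kappa_2^2=q\nu_1\cdots\nu_8$.

\begin{proposition}\label{E7}
For each $n\geq0$ the pair $(F,G)=(1/f,h)$ satisfies (\ref{qP}), with denominators cleared, for the parameters
\begin{equation*}
  \kappa_1=t^{-1},\quad \kappa_2=t,\quad
  (\nu_1,\dots,\nu_8)=\Big(b_1,b_2,b_3,b_4,\;\epsilon,\;q^n\epsilon,\;\frac1\epsilon,\;\frac{1}{q^{n+1}s^2\epsilon}\Big),\quad \epsilon=q^{-1/2}\alpha .
\end{equation*}
\end{proposition}
\begin{proof}
For the step from $t$ to $qt$ we have $(\beta,\delta)=(q^{n+1}b_5,q^nb_6)$. In the form (\ref{D:d}), Proposition \ref{half1} and (\ref{Drho}) read
\begin{align*}
  (b_6f-b_5h)\Lambda(h)&=(h-f)(h-b_6)(1-b_5h),\\
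  (\delta f^+-\beta h)R^+(h)&=(h-f^+)(h-\delta)(1-s^2\beta h).
\end{align*}
Multiply these and use $\Lambda(h)R^+(h)=w(h)$. Since $b_5=\epsilon t$ and $b_6=\epsilon/t$, the result is the first equation of (\ref{qP}).
For the step from $t/q$ to $t$ we have $(\beta,\delta)=(q^nb_5,q^{n+1}b_6)$, and the form (\ref{D:c}) gives
\begin{align*}
  (b_6f-b_5h)\Lambda(f)&=(h-f)(f-b_5)(1-b_6f),\\
  (\delta f-\beta h^-)R(f)&=(h^--f)(f-\beta)(1-s^2\delta f).
\end{align*}
Their product, with $\Lambda(f)R(f)=w(f)$, is the second equation.
\end{proof}

\subsection{Seed Solution}
For $n=0$ we have $u_0\pol\xi=\gamma_0(\xi-\theta)$, so $f=b_5$ and $h=b_6$. Here $\nu_5=\nu_6$, both sides of (\ref{qP}) vanish, and the motion is carried by $\rho$.
Proposition \ref{half2} gives $\Lambda(b_5)R(b_5)=w(b_5)$ and $\Lambda(b_6)R^+(b_6)=w(b_6)$. Eliminating $\lambda$ by (\ref{cross}) yields the Riccati equation of the
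seed solution of \cite{Wi},
\begin{equation}
  \frac{b_5w(b_6)}{R^+(b_6)}-\frac{b_6w(b_5)}{R(b_5)}=(b_5-b_6)(1-b_5b_6).
\end{equation}
By (\ref{gamma}) and (\ref{cross}) it is linearised by the zeroth moment $M=\gamma_0^{-2}$:
\begin{equation}
  b_5w(b_6)\frac{qb_5M-b_6M^+}{qb_5-b_6}-b_6w(b_5)\frac{qb_6M-b_5M^-}{qb_6-b_5}=(b_5-b_6)(1-b_5b_6)(1-s^2\alpha^2)M .
\end{equation}

For general $n$ we have $\nu_6=q^n\nu_5$, and $f,h$ are by construction rational functions of the moments. These are hypergeometric,
since iterating (\ref{Pearson}) shows that $M$ is a multiple of the very-well-poised series
\begin{equation}
  \sum_k\frac{1-\zeta_0^2q^{2k}}{1-\zeta_0^2}\left(\frac{q^2}{a_1\cdots a_6}\right)^k\prod_{j=1}^6\frac{(a_j\zeta_0;q)_k}{(q\zeta_0/a_j;q)_k} ,
\end{equation}
which is an ${}_8W_7$ when $\zeta_0=a_1$, and multiplying the weight by $\phi_{a_j}$ replaces $a_j$ by $qa_j$. The solutions of Proposition \ref{E7} for
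$n=0,1,2,\dots$ thus form a sequence of classical solutions of the $E^{(1)}_7$ system, as asserted in \cite{Wi}.
Their $\tau$-functions are of the kind studied by Masuda \cite{Ms}.

\end{document}
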